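\documentclass[twoside,10pt]{article}
\usepackage{amssymb,amsmath,amsfonts,enumerate}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\bproof{\noindent{\it Proof. }}
\def\eproof{\null\hfill {$\Box$}\bigskip}
\newcommand{\Er}{\mathbb{R}}
\newcommand{\Ee}{\mathbb{E}}
\newcommand{\Le}{\mathbb{L}}
\newcommand{\Me}{\mathbb{M}}
\newcommand{\Ers}{\mathbb{R}_{\mathrm{sym}}^{3\times 3}}
\newcommand{\Erdev}{\mathbb{R}_{\mathrm{dev}}^{3\times 3}}
\newcommand{\norm}[2][{}]{\lVert#2\rVert_{#1}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\renewcommand{\tilde}{\widetilde}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\tr}{tr}
\def\C{\mathrm{C}}
\def\D{\mathrm{D}}
\def\H{\mathrm{H}}
\def\L{\mathrm{L}}
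\def\W{\mathrm{W}}
\def\X{\mathrm{X}}
\def\Y{\mathrm{Y}}
\def\ee{\mathrm{e}}
\def\bfI{\mathbf{I}}
\def\dd{\;\!\mathrm{d}}
\def\eqldef{\overset{\text{\tiny def}}{=}}
\def\calB{\mathcal B}
\def\calC{\mathcal C}
\def\calF{\mathcal F}
\def\calK{\mathcal K}
\def\calQ{\mathcal Q}
\def\calS{\mathcal S}
\def\calW{\mathcal W}
\def\calZ{\mathcal Z}

\begin{document}

\title{A short proof of global existence for phase transformations
with heat transfer in shape memory alloys}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
Paoli and Petrov proved the existence of a global solution for a
three-dimensional model of shape memory alloys which couples momentum
equilibrium, a viscous flow rule and heat transfer. We give a short proof of
their theorem. The three equations are solved separately, and a cut-off of the
temperature allows us to apply Schauder's theorem on the whole time interval at
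once. The energy balance then shows that the cut-off is inactive. The argument
needs only linear growth of the heat capacity, whereas the original theorem
requires cubic growth.

\vspace{0.3cm}
\noindent{\bf Key words.}
Global existence, shape memory alloys, generalized standard materials,
enthalpy, variational inequality, Schauder's theorem.

\vspace{0.3cm}
\noindent{\bf AMS Subject Classification:} 35K55, 74C10, 74F05, 74N30.

\section{Introduction}
\label{s:intro}

Phase transformations in a shape memory alloy release or absorb heat, and the
temperature in turn drives the transformations. As a generalized standard
material (see \cite{HaN75}), such an alloy is described by a
\emph{displacement} $u$, with strain
$\ee(u)\eqldef\frac12(\nabla u{+}\nabla u^{\mathsf T})$, a deviatoric
\emph{internal variable} $z$ and a \emph{temperature} $\theta$. Paoli and Petrov
studied in \cite{PaP11a} the free energy
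$W_1-W_0(\theta)+\theta(\alpha\tr\ee(u){+}H_2(z))$, where
\begin{equation*}
W_1(\ee(u),z,\nabla z)\eqldef\tfrac12\Ee(\ee(u){-}z){:}(\ee(u){-}z)
+\tfrac\nu2\abs{\nabla z}^2+H_1(z).
\end{equation*}
It leads to a momentum equilibrium equation, a flow rule and a heat-transfer
equation:
\begin{subequations}
\label{eq:sys}
\begin{align}
\label{eq:mom}
&-\dive(\Ee(\ee(u){-}z){+}\alpha\theta\bfI{+}\Le\ee(\dot u))=\ell,\\
\label{eq:flow}
&\partial\Psi(\dot z)+\Me\dot z-\nu\Delta z\ni
\dev(\Ee(\ee(u){-}z))-\D_zH_1(z)-\theta\D_zH_2(z),\\
\label{eq:heat}
&c(\theta)\dot\theta-\dive(\kappa(\ee(u),z,\theta)\nabla\theta)
=\calF(\theta,z,\ee(\dot u),\dot z),
\end{align}
\end{subequations}
with the heat source
\begin{equation*}
\calF(\theta,z,\xi,v)\eqldef\Le\xi{:}\xi+\Me v{:}v+\Psi(v)
+\theta(\alpha\tr\xi{+}\D_zH_2(z){:}v).
\end{equation*}
Here $\Ee$ is the elastic tensor, $\Le$ and $\Me$ are viscosity tensors, $H_1$
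and $H_2$ are hardening functionals, $\Psi$ is a $1$-homogeneous dissipation
potential, $\ell$ is the load, $c$ the heat capacity and $\kappa$ the
conductivity. As in \cite{PaP11a}, the flow rule is an inclusion in the space
$\Erdev$ of symmetric traceless tensors; $\dev$ denotes the orthogonal
projection onto this space.

Systems of this kind have been treated by time discretization in
\cite{BaR08,Rou10}; for recent work on thermoviscoelasticity, see \cite{Win26}.
The main result of \cite{PaP11a}, Theorem~7.2 there, gives a global solution
of \eqref{eq:sys} when $c(\theta)\ge c^c(1{+}\theta)^{\beta_1-1}$ with
$\beta_1\ge4$. Its proof first solves the coupled system
\eqref{eq:mom}--\eqref{eq:flow} for a given $\theta$, by a Yosida
approximation, a Picard iteration and a passage to the limit. Uniqueness,
continuous dependence and regularity for this system are established next.
Schauder's theorem then gives a local solution of \eqref{eq:sys}, which is
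continued by a second fixed-point argument. Fixed-point arguments and global
estimates are also combined in \cite{PaP11b,PaP11c} for related models. The
paper \cite{PaP11d} deals with a heat capacity independent of $\theta$. It
takes the theory of the mechanical system from the former papers, and its
global result requires a small coupling.

The proof given here rests on three observations.
\begin{enumerate}[(i)]
\itemsep0.1em
\item The coupled mechanical system need not be solved. We freeze both $z$ and
$\theta$ in the lower order terms. The only nonlinear problem left is the flow
rule with a given right hand side. In terms of the force
$\psi\in\partial\Psi(\dot z)$, it is a variational inequality for an affine
monotone operator on a bounded set.
\item The energy balance and the positivity of the temperature survive if
$\theta(t)$ is replaced, in all coupling terms, by its projection onto a ball
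of $\L^2(\Omega)$. For a large ball this cut-off is therefore inactive.
\item After the cut-off, the estimates are linear Volterra inequalities. They
provide an invariant convex set on $[0,T]$, so no local solution has to be
continued.
\end{enumerate}
We obtain in this way the theorem of \cite{PaP11a}, with all its regularity
statements, and for every $\beta_1\ge2$ (Theorem~\ref{th:global}).

No result of \cite{PaP11a} is used, but we keep several of its ideas: the
momentum equation is read as an ODE, the flow rule is read as a heat equation
containing a bounded force, positivity comes from an exponential lower barrier,
and the global bound comes from the total energy. The enthalpy transformation
is that of \cite{Rou09,Rou10}. Bounded multipliers are classical for friction
problems (see \cite{DuL76}), and inclusions like that of Lemma~\ref{lm:z} belong
to the theory developed in \cite{CoV90}. Cutting off a norm is a standard
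device, and so are exponential weights for Volterra inequalities, including
weakly singular ones (see \cite{Bie56,Hen81}).

In Section~\ref{s:model} we isolate the two properties of the model that we
need. Section~\ref{s:form} lists the assumptions and the classical theorems
used later. The decoupled equations are solved in Sections~\ref{s:mech} and
\ref{s:enth}, and the fixed point is found in Section~\ref{s:cut}. The cut-off
is removed in Section~\ref{s:global}.

\section{Mechanical model}
\label{s:model}

The system \eqref{eq:sys} contains a regularized form of the Souza--Auricchio
model \cite{SMZ98,AuP02}; its thermodynamic consistency is discussed in
\cite[Sect.~2]{PaP11a}. We use two of its features, under the assumptions
(A1)--(A3) and the boundary conditions stated in the next section.

First, the viscous dissipation controls the coupling term in the heat source.
Since $\Le$ and $\Me$ are positive definite and $0\le\Psi(v)\le C^\Psi\abs v$,
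Young's inequality gives, for each $M>0$, a constant $C_M>0$ such that
\begin{equation}
\label{eq:source}
-C_M\theta^2\le\calF(\theta,z,\xi,v)\le
C_M(1{+}\theta^2{+}\abs\xi^2{+}\abs v^2)\quad\text{whenever }\abs z\le M.
\end{equation}

Second, the mechanical energy lost is exactly the heat produced. Test
\eqref{eq:mom} with $\dot u$ and \eqref{eq:flow} with $\dot z$, and add the
results. By homogeneity, $\psi{:}\dot z=\Psi(\dot z)$ for all
$\psi\in\partial\Psi(\dot z)$, so that
\begin{equation}
\label{eq:balance}
\frac{\mathrm d}{\mathrm dt}\int_\Omega W_1(\ee(u),z,\nabla z)\dd x
+\int_\Omega\calF(\theta,z,\ee(\dot u),\dot z)\dd x
=\int_\Omega\ell{\cdot}\dot u\dd x.
\end{equation}
Neither \eqref{eq:source} nor \eqref{eq:balance} requires $\theta$ to solve
\eqref{eq:heat}.

\section{Mathematical formulation}
\label{s:form}

Let $T>0$ and let $\Omega\subset\Er^3$ be a bounded domain of class
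$\C^{2+\rho}$, with outward normal $\eta$. We write
$\calQ_t\eqldef\Omega\times(0,t)$ and $\norm[r]{\cdot}$ for the norm of
$\L^r(\Omega)$. Target spaces are omitted from the notation. The
\emph{enthalpy} is $\vartheta=g(\theta)\eqldef\int_0^\theta c(s)\dd s$. With
$\vartheta^+\eqldef\max(\vartheta,0)$, we set
\begin{equation*}
\zeta(\vartheta)\eqldef g^{-1}(\vartheta^+),\qquad
\kappa^c(e,z,\vartheta)\eqldef
\frac{\kappa(e,z,\zeta(\vartheta))}{c(\zeta(\vartheta))}.
\end{equation*}
Problem $(\mathrm P)$ consists of \eqref{eq:mom}, \eqref{eq:flow} and
\begin{subequations}
\begin{align}
\label{eq:enth}
&\dot\vartheta-\dive(\kappa^c(\ee(u),z,\vartheta)\nabla\vartheta)
=\calF(\theta,z,\ee(\dot u),\dot z),\\
\label{eq:link}
&\theta=\zeta(\vartheta),\\
\label{eq:bc}
&u=0,\quad\nabla z{\cdot}\eta=0,\quad\kappa^c\nabla\vartheta{\cdot}\eta=0
\quad\text{on }\partial\Omega,\\
\label{eq:ic}
&u(0)=u^0,\quad z(0)=z^0,\quad\vartheta(0)=\vartheta^0=g(\theta^0).
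\end{align}
\end{subequations}
Let $\W^{2,r}_{\mathrm N}(\Omega)\eqldef\{z\in\W^{2,r}(\Omega;\Erdev):
\nabla z{\cdot}\eta=0\text{ on }\partial\Omega\}$ and
\begin{equation*}
\begin{aligned}
\calZ&\eqldef\H^1(0,T;\L^2(\Omega))\cap\L^2(0,T;\W^{2,2}_{\mathrm N}(\Omega)),\\
\calW&\eqldef\L^2(0,T;\H^1(\Omega))\cap\H^1(0,T;(\H^1(\Omega))')
\hookrightarrow\C^0([0,T];\L^2(\Omega)).
\end{aligned}
\end{equation*}
Both spaces are compactly embedded in $\L^2(\calQ_T)$ (see \cite{Sim87}). We
look for $(u,z,\vartheta)$ in
$\H^1(0,T;\H^1_0(\Omega))\times\calZ\times\calW$ with a heat source in
$\L^2(\calQ_T)$. Equation \eqref{eq:mom} is understood in $\H^{-1}(\Omega)$,
the inclusion \eqref{eq:flow} almost everywhere, and \eqref{eq:enth} with its
boundary condition in the weak form \eqref{eq:linheat}.

The initial value $z^0$ is taken in an intersection of real interpolation
spaces,
\begin{equation*}
\X_{q,p}\eqldef\Y_{q/2,p}\cap\Y_{q,p/2},\qquad
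\Y_{s,r}\eqldef(\L^r(\Omega),\W^{2,r}_{\mathrm N}(\Omega))_{1-\frac1s,s}.
\end{equation*}
The following assumptions are in force throughout.
\begin{enumerate}[({A}1)]
\itemsep0.1em
\item $\Psi:\Erdev\to\Er$ is subadditive and positively $1$-homogeneous, and
$0\le\Psi(v)\le C^\Psi\abs v$.
\item $H_1,H_2\in\C^2(\Erdev;\Er)$ have bounded second derivatives, and
$H_1(z)\ge c^{H_1}\abs z^2-\tilde c^{H_1}$ with $c^{H_1}>0$.
\item $\Ee\in\L^\infty(\Omega;\mathcal L(\Ers))$ is symmetric and uniformly
positive definite. The constant tensors $\Le$ and $\Me$ are symmetric positive
definite operators on $\Ers$ and $\Erdev$, respectively. Moreover $\nu>0$ and
$\alpha\ge0$.
\item $\ell\in\H^1(0,T;\L^2(\Omega))$.
\item $c$ is continuous on $[0,\infty)$ and
$c(\theta)\ge c^c(1{+}\theta)^{\beta_1-1}$, with $c^c>0$ and $\beta_1\ge2$.
\item $\kappa^c:\Ers\times\Erdev\times\Er\to\Ers$ is continuous, with
eigenvalues in a fixed interval $[c^\kappa,C^\kappa]\subset(0,\infty)$.
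\item $u^0\in\W^{1,p}_0(\Omega)$ and $z^0\in\X_{q,p}$, where $q>8$ and
$4\le p\le\min(2\beta_1,6)$. Moreover $\vartheta^0\in\L^2(\Omega)$ and
$\vartheta^0\ge\bar\vartheta$ almost everywhere, for a constant
$\bar\vartheta>0$.
\end{enumerate}
The letter $C$ denotes constants which depend only on $\Omega$, $T$ and these
data.

By (A1) and (A2), $\Psi$, $\D_zH_1$ and $\D_zH_2$ are Lipschitz continuous. By
(A5), so is $\zeta$, and $g(\theta)\ge c^c\theta^\beta/\beta$ for
$1\le\beta\le\beta_1$. Hence
\begin{equation}
\label{eq:zeta}
\forall\beta\in[1,\beta_1]\ \forall\vartheta\in\Er:\quad
0\le\zeta(\vartheta)^\beta\le\tfrac{\beta}{c^c}\vartheta^+.
\end{equation}
The space $\Y_{s,r}$ decreases when $s$ or $r$ increases. Thus
$\X_{q,p}\subset\Y_{4,4}\subset\Y_{2,2}=\H^1(\Omega)$, and also
$\X_{q,p}\subset\Y_{4,4}\subset\W^{3/2,4}(\Omega)\subset\L^\infty(\Omega)$.

Besides Schauder's theorem and Lions' theorem on linear parabolic equations, we
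use the following classical results.

\medskip
\noindent{\bf (R1) Linear elasticity} (see \cite{Val88} or
\cite[Sect.~7.1]{GiM12}). For $2\le r<\infty$, the operator
$\Lambda v\eqldef-\dive(\Le\ee(v))$ is an isomorphism from
$\W^{1,r}_0(\Omega)$ onto $\W^{-1,r}(\Omega)$.

\medskip
\noindent{\bf (R2) Linear heat equation.} In an orthonormal eigenbasis of
$\Me$, the problem
\begin{equation}
\label{eq:linz}
\Me\dot z-\nu\Delta z=F,\qquad\nabla z{\cdot}\eta=0\text{ on }\partial\Omega,
\qquad z(0)=z^0,
\end{equation}
splits into five scalar heat equations. Let $2\le r,s<\infty$,
$z^0\in\Y_{s,r}$ and $F\in\L^s(0,T;\L^r(\Omega))$. By maximal regularity (see
\cite{DHP07} and \cite[Chaps.~3, 6]{PrS16}), \eqref{eq:linz} has a unique
solution $z\in\calZ$. It belongs to $\C^0([0,T];\Y_{s,r})$ and, for
$0<t\le T$,
\begin{equation}
\label{eq:maxreg}
\norm[\L^s(0,t;\L^r(\Omega))]{\dot z}+\norm[\L^s(0,t;\W^{2,r}(\Omega))]{z}
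\le C_{s,r}\bigl(\norm[\Y_{s,r}]{z^0}+\norm[\L^s(0,t;\L^r(\Omega))]{F}\bigr).
\end{equation}
The Neumann heat semigroup is a contraction on $\L^\infty(\Omega)$, and its
norm from $\L^2(\Omega)$ to $\L^\infty(\Omega)$ is $O(t^{-3/4})$ on bounded
time intervals (see \cite[Sect.~2.4]{Dav89}). So Duhamel's formula gives
\begin{equation}
\label{eq:duhamel}
\norm[\infty]{z(t)}\le C\norm[\infty]{z^0}
+C\int_0^t(t{-}\tau)^{-3/4}\norm[2]{F(\tau)}\dd\tau.
\end{equation}

\medskip
\noindent{\bf (R3) Variational inequalities} (see
\cite[Chap.~III, Thm.~1.4]{KiS80}). Let $\calK$ be a nonempty, bounded, closed
and convex subset of a Hilbert space, and let $A$ be a continuous monotone
mapping of this space into itself. Then there is $\psi\in\calK$ such that
$(A\psi,\chi{-}\psi)\ge0$ for all $\chi\in\calK$.

\section{Existence and regularity results for the decoupled momentum
equilibrium equation and flow rule}
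\label{s:mech}

In this section $\tilde z$ and $\theta$ are given. We begin with the linear
problem
\begin{equation}
\label{eq:linu}
-\dive(\Ee(\ee(u){-}\tilde z){+}\alpha\theta\bfI{+}\Le\ee(\dot u))=\ell,
\qquad u(0)=u^0.
\end{equation}

\begin{lemma}[Momentum equilibrium equation]
\label{lm:u}
Let $r\in[2,p]$ and $\tilde z,\theta\in\L^\infty(0,T;\L^r(\Omega))$. Then
\eqref{eq:linu} has a unique solution $u\in\H^1(0,T;\H^1_0(\Omega))$, and for
$0<t\le T$
\begin{equation*}
\norm[\W^{1,\infty}(0,t;\W^{1,r}_0(\Omega))]{u}\le C\bigl(1
+\norm[\L^\infty(0,t;\L^r(\Omega))]{\tilde z}
+\norm[\L^\infty(0,t;\L^r(\Omega))]{\theta}\bigr).
\end{equation*}
The mapping $(\tilde z,\theta)\mapsto u$ is Lipschitz continuous for the norms
of $\L^2(\calQ_T)$ and $\H^1(0,T;\H^1_0(\Omega))$.
\end{lemma}

\bproof
The equation reads $\dot u=\calB u+w$, where
\begin{equation*}
\calB u\eqldef\Lambda^{-1}\dive(\Ee\ee(u)),\qquad
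w\eqldef\Lambda^{-1}\bigl(\ell+\dive(\alpha\theta\bfI{-}\Ee\tilde z)\bigr).
\end{equation*}
By (R1), $\calB$ is bounded on $\H^1_0(\Omega)$ and on $\W^{1,r}_0(\Omega)$.
Since $r\le6$, we have $\L^2(\Omega)\hookrightarrow\W^{-1,r}(\Omega)$, so that
$\norm[\W^{1,r}_0(\Omega)]{w}\le
C(\norm[2]{\ell}{+}\norm[r]{\tilde z}{+}\norm[r]{\theta})$ at almost every
time. All the assertions follow from the formula
$u(t)=\exp(t\calB)u^0+\int_0^t\exp((t{-}\tau)\calB)w(\tau)\dd\tau$.
\eproof

\begin{lemma}[Flow rule]
\label{lm:z}
For every $h\in\L^2(\calQ_T;\Erdev)$ there is a unique pair
$(z,\psi)\in\calZ\times\L^2(\calQ_T)$ such that $z(0)=z^0$ and
\begin{equation}
\label{eq:zpsi}
\Me\dot z-\nu\Delta z=h-\psi,\qquad\psi\in\partial\Psi(\dot z)
\quad\text{a.e. in }\calQ_T.
\end{equation}
Moreover $\abs\psi\le C^\Psi$, and $h\mapsto z$ is Lipschitz continuous from
$\L^2(\calQ_T)$ to $\H^1(0,T;\L^2(\Omega))$.
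\end{lemma}

\bproof
By (A1), $\Psi$ is the support function of the closed convex set
$K\eqldef\partial\Psi(0)$, which contains $0$ and lies in the closed ball of
radius $C^\Psi$. Therefore
\begin{equation}
\label{eq:dual}
\psi\in\partial\Psi(v)\iff\psi\in K\text{ and }v{:}(\chi{-}\psi)\le0
\text{ for all }\chi\in K.
\end{equation}
For $F\in\L^2(\calQ_T)$ put $\calS F\eqldef\dot z$, where $z$ solves the linear
problem \eqref{eq:linz}. By (R2), $\calS$ is affine and continuous on
$\L^2(\calQ_T)$. Let $\bar z$ be the difference of the solutions associated
with $F_1$ and $F_2$. Testing its equation with $\dot{\bar z}$, we find
\begin{equation}
\label{eq:mono}
\int_{\calQ_T}(F_1{-}F_2){:}(\calS F_1{-}\calS F_2)\dd x\dd t
=\int_{\calQ_T}\Me\dot{\bar z}{:}\dot{\bar z}\dd x\dd t
+\tfrac\nu2\norm[2]{\nabla\bar z(T)}^2
\ge c^{\Me}\norm[\L^2(\calQ_T)]{\dot{\bar z}}^2,
\end{equation}
where $c^{\Me}>0$ is the least eigenvalue of $\Me$. Hence
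$A\psi\eqldef-\calS(h{-}\psi)$ is continuous and monotone. We apply (R3) to
$\calK\eqldef\{\chi\in\L^2(\calQ_T):\chi\in K\text{ a.e.}\}$. It gives
$\psi\in\calK$ such that the solution $z$ of \eqref{eq:linz} with $F=h-\psi$
satisfies
\begin{equation*}
\forall\chi\in\calK:\quad\int_{\calQ_T}\dot z{:}(\chi{-}\psi)\dd x\dd t\le0.
\end{equation*}
Take $\chi=\chi_0$ on an arbitrary measurable set and $\chi=\psi$ elsewhere,
with $\chi_0$ in a countable dense subset of $K$. Then \eqref{eq:dual} shows
that $\psi\in\partial\Psi(\dot z)$ almost everywhere.

If $(z_i,\psi_i)$ solves \eqref{eq:zpsi} with the datum $h_i$, $i=1,2$, then
$(\psi_1{-}\psi_2){:}(\dot z_1{-}\dot z_2)\ge0$. Thus \eqref{eq:mono} with
$F_i=h_i-\psi_i$ yields
$c^{\Me}\norm[\L^2(\calQ_T)]{\dot z_1{-}\dot z_2}\le
\norm[\L^2(\calQ_T)]{h_1{-}h_2}$. This proves uniqueness and Lipschitz
continuity.
\eproof

We use these lemmas one after the other. Let
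$\tilde z\in\L^\infty(\calQ_T;\Erdev)$ and
$\theta\in\L^\infty(0,T;\L^r(\Omega))$ with $r\in[2,p]$. Let $u$ solve
\eqref{eq:linu}, and let $(z,\psi)$ solve \eqref{eq:zpsi} with
\begin{equation}
\label{eq:h}
h\eqldef\dev(\Ee(\ee(u){-}\tilde z))-\D_zH_1(\tilde z)-\theta\D_zH_2(\tilde z).
\end{equation}
Then $z$ solves \eqref{eq:linz} with $F=h-\psi$, and
$\abs F\le C\abs{\ee(u)}+C(1{+}\abs{\tilde z})(1{+}\abs\theta)$. By
Lemma~\ref{lm:u}, for almost every $t$,
\begin{equation}
\label{eq:key}
\norm[r]{\ee(\dot u(t))}+\norm[r]{F(t)}\le
C\bigl(1{+}\norm[\L^\infty(\calQ_t)]{\tilde z}\bigr)
\bigl(1{+}\norm[\L^\infty(0,t;\L^r(\Omega))]{\theta}\bigr).
\end{equation}
This estimate will bound $z$ for $r=2$, bound the heat source for $r=4$, and
give the final regularity for $r=p$.

\section{Existence and positivity results for the enthalpy equation}
\label{s:enth}

Let $f\in\L^2(\calQ_T)$, and let $\tilde\kappa:\calQ_T\to\Ers$ be measurable
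with eigenvalues in $[c^\kappa,C^\kappa]$. By Lions' theorem (see
\cite[Thm.~X.9]{Bre83}), there is a unique $\vartheta\in\calW$ such that
$\vartheta(0)=\vartheta^0$ and, for almost every $t$,
\begin{equation}
\label{eq:linheat}
\forall\xi\in\H^1(\Omega):\quad\langle\dot\vartheta,\xi\rangle
+\int_\Omega\tilde\kappa\nabla\vartheta{\cdot}\nabla\xi\dd x
=\int_\Omega f\xi\dd x.
\end{equation}
The choice $\xi=\vartheta$ and Gr\"onwall's lemma lead to the usual bounds
\begin{equation}
\label{eq:heatest}
\norm[2]{\vartheta(t)}^2\le C\bigl(1{+}\norm[\L^2(\calQ_t)]{f}^2\bigr),\qquad
\norm[\calW]{\vartheta}\le C\bigl(1{+}\norm[\L^2(\calQ_T)]{f}\bigr).
\end{equation}

\begin{lemma}[Stability and positivity]
\label{lm:heat}
Let $\vartheta$ be the solution of \eqref{eq:linheat}.
\begin{enumerate}[(i)]
\itemsep0.1em
\item Let $\vartheta_n$ be associated with data $(\tilde\kappa_n,f_n)$ as
above. If $\tilde\kappa_n\to\tilde\kappa$ almost everywhere and
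$f_n\rightharpoonup f$ in $\L^2(\calQ_T)$, then $\vartheta_n\to\vartheta$ in
$\L^2(\calQ_T)$.
\item If $f\ge-k\vartheta^+$ for a constant $k\ge0$, then
$\vartheta\ge\bar\vartheta\exp(-kt)$ almost everywhere in $\calQ_T$.
\end{enumerate}
\end{lemma}

\bproof
(i) By \eqref{eq:heatest}, $(\vartheta_n)$ is bounded in $\calW$. For
$\xi\in\L^2(0,T;\H^1(\Omega))$, dominated convergence gives
$\tilde\kappa_n\nabla\xi\to\tilde\kappa\nabla\xi$ in $\L^2(\calQ_T)$. So every
weak limit point of $(\vartheta_n)$ in $\calW$ solves \eqref{eq:linheat} with
the initial value $\vartheta^0$, and equals $\vartheta$. The compact embedding
of $\calW$ gives the strong convergence.

(ii) Put $m(t)\eqldef\bar\vartheta\exp(-kt)$ and
$\xi\eqldef(m{-}\vartheta)^+$. Then $\xi(0)=0$, and \eqref{eq:linheat} gives
\begin{equation*}
\frac12\frac{\mathrm d}{\mathrm dt}\norm[2]{\xi}^2
+\int_\Omega\tilde\kappa\nabla\xi{\cdot}\nabla\xi\dd x
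=-\int_\Omega(km{+}f)\xi\dd x
\le k\int_\Omega(\vartheta^+{-}m)\xi\dd x\le0,
\end{equation*}
because $\vartheta^+\le m$ wherever $\xi>0$. Hence $\xi=0$.
\eproof

\section{Existence result for the truncated problem}
\label{s:cut}

Fix $R>0$ and let $\Pi_Rv\eqldef Rv/\max(R,\norm[2]{v})$. This is the
projection of $\L^2(\Omega)$ onto its closed ball of radius $R$, so it is
$1$-Lipschitz. We call $(\mathrm P_R)$ the problem obtained from $(\mathrm P)$
when \eqref{eq:link} is replaced by
\begin{equation*}
\theta(t)=\Pi_R\,\zeta(\vartheta(t)).
\end{equation*}
For $a,b\ge1$, consider the nonempty closed convex set
\begin{equation*}
\calC\eqldef\bigl\{(\tilde z,\tilde\vartheta)\in\L^2(\calQ_T;\Erdev{\times}\Er):\
\norm[\infty]{\tilde z(t)}\le a\exp(a^4t),\
\norm[2]{\tilde\vartheta(t)}^2\le b\exp(bt)\ \text{for a.e. }t\bigr\}.
\end{equation*}
Given $(\tilde z,\tilde\vartheta)\in\calC$, we set
$\theta(t)\eqldef\Pi_R\,\zeta(\tilde\vartheta(t))$. Since
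$0\le\theta\le\zeta(\tilde\vartheta)$, \eqref{eq:zeta} shows that
\begin{equation}
\label{eq:theta}
\norm[2]{\theta(t)}\le R,\qquad\theta^2\le\tfrac2{c^c}\tilde\vartheta^+.
\end{equation}
We define $u$ by \eqref{eq:linu}, then $z$ by \eqref{eq:zpsi} and \eqref{eq:h},
and finally $\vartheta$ by \eqref{eq:linheat} with
\begin{equation*}
\tilde\kappa\eqldef\kappa^c(\ee(u),\tilde z,\tilde\vartheta),\qquad
f\eqldef\calF(\theta,\tilde z,\ee(\dot u),\dot z).
\end{equation*}
The next proof shows that $f\in\L^2(\calQ_T)$. Every fixed point of
$\phi:(\tilde z,\tilde\vartheta)\mapsto(z,\vartheta)$ gives a solution of
$(\mathrm P_R)$.

\begin{proposition}
\label{pr:inv}
There exist $a,b\ge1$ such that $\phi$ is well defined on $\calC$,
$\phi(\calC)\subset\calC$, and $\phi(\calC)$ is relatively compact in
$\L^2(\calQ_T)$.
\end{proposition}

\bproof
From \eqref{eq:key} with $r=2$ and the first bound in \eqref{eq:theta}, we get
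$\norm[2]{F(t)}\le C(1{+}R)\,a\exp(a^4t)$. Since
$\int_0^\infty\tau^{-3/4}a\exp(-a^4\tau)\dd\tau=\Gamma(\frac14)$,
\eqref{eq:duhamel} gives
\begin{equation*}
\norm[\infty]{z(t)}\le C+C(1{+}R)\int_0^t(t{-}\tau)^{-3/4}a\exp(a^4\tau)\dd\tau
\le C_1(1{+}R)\exp(a^4t),
\end{equation*}
where $C_1\ge1$ does not depend on $a$ or $b$. We choose $a\eqldef C_1(1{+}R)$.

Now $\abs{\tilde z}\le M\eqldef a\exp(a^4T)$. The constants $C_2$ and $C_3$
below depend on $M$, but not on $b$. The second bound in \eqref{eq:theta} gives
$\norm[\L^\infty(0,t;\L^4(\Omega))]{\theta}^4\le Cb\exp(bt)$. Hence
\eqref{eq:key} with $r=4$ and \eqref{eq:maxreg} with $r=s=4$ yield
\begin{equation*}
\int_{\calQ_t}\bigl(1{+}\theta^4{+}\abs{\ee(\dot u)}^4{+}\abs{\dot z}^4\bigr)
\dd x\dd\tau\le C_2\Bigl(1+\int_0^tb\exp(b\tau)\dd\tau\Bigr)=C_2\exp(bt).
\end{equation*}
By \eqref{eq:source}, $\norm[\L^2(\calQ_t)]{f}^2\le4C_M^2C_2\exp(bt)$. So
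$\vartheta$ is well defined, and \eqref{eq:heatest} gives
$\norm[2]{\vartheta(t)}^2\le C_3\exp(bt)$ with $C_3\ge1$. We choose
$b\eqldef C_3$, and then $\phi(\calC)\subset\calC$.

Finally, $F$ and $f$ are bounded in $\L^2(\calQ_T)$, uniformly on $\calC$. By
\eqref{eq:maxreg} and \eqref{eq:heatest}, $\phi(\calC)$ is bounded in
$\calZ\times\calW$, hence relatively compact in $\L^2(\calQ_T)$.
\eproof

\begin{proposition}
\label{pr:cont}
With these $a$ and $b$, $\phi$ is continuous on $\calC$ for the norm of
$\L^2(\calQ_T)$.
\end{proposition}

\bproof
Let $(\tilde z_n,\tilde\vartheta_n)\to(\tilde z,\tilde\vartheta)$ in $\calC$.
Since the sequence is arbitrary, it suffices to prove the convergence of the
images along a subsequence. As $\zeta$ and $\Pi_R$ are Lipschitz continuous,
$\theta_n\to\theta$ in $\L^2(\calQ_T)$. By Lemma~\ref{lm:u}, $u_n\to u$ in
$\H^1(0,T;\H^1_0(\Omega))$. We may thus assume that $\tilde z_n$,
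$\tilde\vartheta_n$ and $\ee(u_n)$ converge almost everywhere, and then
$\tilde\kappa_n\to\tilde\kappa$ almost everywhere.

The functions $\D_zH_2(\tilde z_n)$ are uniformly bounded and converge almost
everywhere, so that $\theta_n\D_zH_2(\tilde z_n)\to\theta\D_zH_2(\tilde z)$ in
$\L^2(\calQ_T)$. Hence $h_n\to h$ in $\L^2(\calQ_T)$, and Lemma~\ref{lm:z}
gives $z_n\to z$ in $\H^1(0,T;\L^2(\Omega))$. In particular
$\Psi(\dot z_n)\to\Psi(\dot z)$ in $\L^2(\calQ_T)$. Each other term of $f_n$ is
a product of two factors which converge in $\L^2(\calQ_T)$, so $f_n\to f$ in
$\L^1(\calQ_T)$. Being bounded in $\L^2(\calQ_T)$, the sequence $(f_n)$ also
converges weakly to $f$ in that space. By Lemma~\ref{lm:heat}(i),
$\vartheta_n\to\vartheta$ in $\L^2(\calQ_T)$.
\eproof

\begin{theorem}[Existence for $(\mathrm P_R)$]
\label{th:cut}
For every $R>0$, problem $(\mathrm P_R)$ has a solution on $[0,T]$ such that,
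for some $k\ge0$,
\begin{equation}
\label{eq:reg}
\begin{aligned}
&u\in\W^{1,\infty}(0,T;\W^{1,p}_0(\Omega)),\qquad
z\in\C^0([0,T];\X_{q,p})\cap\calZ,\\
&\dot z,\Delta z\in\L^{q/2}(0,T;\L^p(\Omega))\cap\L^q(0,T;\L^{p/2}(\Omega)),\\
&\vartheta\in\calW,\qquad\vartheta\ge\bar\vartheta\exp(-kt)\ \text{ a.e. in }
\calQ_T.
\end{aligned}
\end{equation}
\end{theorem}

\bproof
By Propositions~\ref{pr:inv} and \ref{pr:cont} and Schauder's theorem, $\phi$
has a fixed point $(z,\vartheta)\in\calC$. At this point, \eqref{eq:source} and
\eqref{eq:theta} give $f\ge-C_M\theta^2\ge-k\vartheta^+$ with
$k\eqldef2C_M/c^c$. The lower bound on $\vartheta$ follows from
Lemma~\ref{lm:heat}(ii).

Next, $\vartheta\in\L^\infty(0,T;\L^2(\Omega))$ and
$0\le\theta\le\zeta(\vartheta)$. So \eqref{eq:zeta} with $\beta=p/2\le\beta_1$
shows that $\theta\in\L^\infty(0,T;\L^p(\Omega))$. With $r=p$,
Lemma~\ref{lm:u} gives the regularity of $u$, and \eqref{eq:key} gives
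$F\in\L^\infty(0,T;\L^p(\Omega))$. The regularity of $z$ is then (R2) for
$(s,r)=(q/2,p)$ and for $(s,r)=(q,p/2)$.
\eproof

\section{Global existence result}
\label{s:global}

It remains to find a bound on $\vartheta$ which does not depend on $R$.

\begin{proposition}[Global energy estimate]
\label{pr:energy}
There is $\tilde C>0$, independent of $R$, such that every solution of
$(\mathrm P_R)$ with the properties \eqref{eq:reg} satisfies
$\norm[1]{\vartheta(t)}\le\tilde C$ for all $t\in[0,T]$.
\end{proposition}

\bproof
The tests leading to \eqref{eq:balance} are admissible. Indeed,
$\dot u(t)\in\H^1_0(\Omega)$, all the terms of \eqref{eq:flow} lie in
$\L^2(\calQ_T)$, and for $z\in\calZ$ the function $\norm[2]{\nabla z}^2$ is
absolutely continuous with derivative $-2\int_\Omega\Delta z{:}\dot z\dd x$.
The choice $\xi=1$ in \eqref{eq:linheat} shows that the integral of $\calF$ in
\eqref{eq:balance} is the derivative of $\int_\Omega\vartheta\dd x$. Therefore
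\begin{equation*}
\Bigl[\int_\Omega\bigl(W_1(\ee(u),z,\nabla z)+\vartheta\bigr)\dd x\Bigr]_0^t
=\int_{\calQ_t}\ell{\cdot}\dot u\dd x\dd\tau
=\Bigl[\int_\Omega\ell{\cdot}u\dd x\Bigr]_0^t
-\int_{\calQ_t}\dot\ell{\cdot}u\dd x\dd\tau.
\end{equation*}
Let $U\eqldef\max_{t\in[0,T]}\norm[2]{u(t)}$, which is finite. By (A4), the
right hand side is at most $CU$. By (A2), (A3) and Korn's inequality,
$\int_\Omega W_1\dd x\ge\gamma\norm[2]{u}^2-C$, with $\gamma>0$ depending only
on the data. Since $\vartheta\ge0$, we obtain
\begin{equation*}
\forall t\in[0,T]:\quad
\gamma\norm[2]{u(t)}^2+\norm[1]{\vartheta(t)}\le C(1{+}U).
\end{equation*}
In particular $\gamma U^2\le C(1{+}U)$. This bounds $U$, and hence
$\norm[1]{\vartheta(t)}$, in terms of the data.
\eproof

\begin{theorem}[Global existence result]
\label{th:global}
Assume that {\rm(A1)--(A7)} hold. Then problem $(\mathrm P)$ has a solution
$(u,z,\vartheta)$ on $[0,T]$ with the properties \eqref{eq:reg}. In particular
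$\vartheta$ is bounded away from zero, and $(u,z,\theta)$ with
$\theta=\zeta(\vartheta)$ solves \eqref{eq:sys} on $[0,T]$, with the initial
values $(u^0,z^0,\theta^0)$ and the boundary conditions $u=0$,
$\nabla z{\cdot}\eta=0$ and $\kappa\nabla\theta{\cdot}\eta=0$.
\end{theorem}

\bproof
Take the solution given by Theorem~\ref{th:cut} for
$R\eqldef(2\tilde C/c^c)^{1/2}$. By \eqref{eq:zeta} and
Proposition~\ref{pr:energy},
\begin{equation*}
\forall t\in[0,T]:\quad\norm[2]{\zeta(\vartheta(t))}^2
\le\tfrac2{c^c}\norm[1]{\vartheta(t)}\le R^2.
\end{equation*}
Thus $\theta=\Pi_R\,\zeta(\vartheta)=\zeta(\vartheta)$, and $(u,z,\vartheta)$
solves $(\mathrm P)$.

On $(0,\infty)$, where $\vartheta$ takes its values, $\zeta=g^{-1}$ is of class
$\C^1$ with a bounded derivative. Hence $\vartheta=g(\theta)$,
$\theta(0)=\theta^0$, $\theta\in\L^2(0,T;\H^1(\Omega))$ and
$\nabla\vartheta=c(\theta)\nabla\theta$. It follows that
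$\kappa^c(\ee(u),z,\vartheta)\nabla\vartheta=\kappa(\ee(u),z,\theta)\nabla\theta$.
So \eqref{eq:linheat} is the weak form of \eqref{eq:heat} and of its boundary
condition, in which $c(\theta)\dot\theta$ stands for $\partial_tg(\theta)$.
\eproof

\begin{remark}
Theorem~\ref{th:global} contains \cite[Thm.~7.2]{PaP11a}. That theorem is the
case $\beta_1\ge4$, $p\in[4,6]$ and $q=\beta_1\bar q$ with $\bar q>4$, and the
space denoted there by $\mathrm V^p_0(\Omega)$ is $\W^{1,p}_0(\Omega)$. Its
regularity statements follow from \eqref{eq:reg}, because
$\X_{q,p}\hookrightarrow\H^1(\Omega)$. The bound on $\nabla\Ee$ assumed there
has not been used. Theorem~\ref{th:global} also covers the extension outlined
in \cite[Rem.~7.3]{PaP11a}, which requires $\beta_1>3$ and a sublinear growth
of $\D_zH_2$.
\end{remark}

\small
\begin{thebibliography}{PaP11a}\itemsep0.1em

\bibitem[AuP02]{AuP02}
{\scshape F.~Auricchio {\upshape and} L.~Petrini}.
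Improvements and algorithmical considerations on a recent three-dimensional
model describing stress-induced solid phase transformations.
{\em Int. J. Numer. Meth. Engng.}, 55, 1255--1284, 2002.

\bibitem[BaR08]{BaR08}
{\scshape S.~Bartels {\upshape and} T.~Roub{\'\i}{\v c}ek}.
Thermoviscoplasticity at small strains.
{\em ZAMM Z. Angew. Math. Mech.}, 88(9), 735--754, 2008.

\bibitem[Bie56]{Bie56}
{\scshape A.~Bielecki}.
Une remarque sur la m\'ethode de Banach--Cacciopoli--Tikhonov dans la th\'eorie
des \'equations diff\'erentielles ordinaires.
{\em Bull. Acad. Polon. Sci. Cl. III}, 4, 261--264, 1956.

\bibitem[Bre83]{Bre83}
{\scshape H.~Brezis}.
{\em Analyse fonctionnelle}. Masson, Paris, 1983.

\bibitem[CoV90]{CoV90}
{\scshape P.~Colli {\upshape and} A.~Visintin}.
On a class of doubly nonlinear evolution equations.
{\em Comm. Partial Differential Equations}, 15(5), 737--756, 1990.

\bibitem[Dav89]{Dav89}
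{\scshape E.~B.~Davies}.
{\em Heat kernels and spectral theory}. Cambridge University Press, 1989.

\bibitem[DHP07]{DHP07}
{\scshape R.~Denk, M.~Hieber, {\upshape and} J.~Pr\"uss}.
Optimal $\L^p$-$\L^q$-estimates for parabolic boundary value problems with
inhomogeneous data. {\em Math. Z.}, 257, 193--224, 2007.

\bibitem[DuL76]{DuL76}
{\scshape G.~Duvaut {\upshape and} J.-L.~Lions}.
{\em Inequalities in mechanics and physics}. Springer, Berlin, 1976.

\bibitem[GiM12]{GiM12}
{\scshape M.~Giaquinta {\upshape and} L.~Martinazzi}.
{\em An introduction to the regularity theory for elliptic systems, harmonic
maps and minimal graphs}. Second edition, Edizioni della Normale, Pisa, 2012.

\bibitem[HaN75]{HaN75}
{\scshape B.~Halphen {\upshape and} Q.~S.~Nguyen}.
Sur les mat\'eriaux standards g\'en\'eralis\'es.
{\em J. M\'ecanique}, 14, 39--63, 1975.

\bibitem[Hen81]{Hen81}
{\scshape D.~Henry}.
{\em Geometric theory of semilinear parabolic equations}.
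Lecture Notes in Math. 840, Springer, Berlin, 1981.

\bibitem[KiS80]{KiS80}
{\scshape D.~Kinderlehrer {\upshape and} G.~Stampacchia}.
{\em An introduction to variational inequalities and their applications}.
Academic Press, New York, 1980.

\bibitem[PaP11a]{PaP11a}
{\scshape L.~Paoli {\upshape and} A.~Petrov}.
Global existence result for phase transformations with heat transfer in shape
memory alloys. arXiv:1104.5408, 2011.

\bibitem[PaP11b]{PaP11b}
{\scshape L.~Paoli {\upshape and} A.~Petrov}.
Global existence result for thermoviscoelastic problems with hysteresis.
WIAS Preprint 1616, 2011.

\bibitem[PaP11c]{PaP11c}
{\scshape L.~Paoli {\upshape and} A.~Petrov}.
Thermodynamics of multiphase problems in viscoelasticity.
WIAS Preprint 1628, 2011.

\bibitem[PaP11d]{PaP11d}
{\scshape L.~Paoli {\upshape and} A.~Petrov}.
Existence result for a class of generalized standard materials with
thermomechanical coupling. arXiv:1111.2436, 2011.

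\bibitem[PrS16]{PrS16}
{\scshape J.~Pr\"uss {\upshape and} G.~Simonett}.
{\em Moving interfaces and quasilinear parabolic evolution equations}.
Monographs in Mathematics 105, Birkh\"auser, 2016.

\bibitem[Rou09]{Rou09}
{\scshape T.~Roub{\'\i}{\v c}ek}.
Thermo-visco-elasticity at small strains with $\L^1$-data.
{\em Quart. Appl. Math.}, 67(1), 47--71, 2009.

\bibitem[Rou10]{Rou10}
{\scshape T.~Roub{\'\i}{\v c}ek}.
Thermodynamics of rate-independent processes in viscous solids at small
strains. {\em SIAM J. Math. Anal.}, 42(1), 256--297, 2010.

\bibitem[Sim87]{Sim87}
{\scshape J.~Simon}.
Compact sets in the space $\L^p(0,T;B)$.
{\em Ann. Mat. Pura Appl.}, 146, 65--96, 1987.

\bibitem[SMZ98]{SMZ98}
{\scshape A.~Souza, E.~Mamiya, {\upshape and} N.~Zouain}.
Three-dimensional model for solids undergoing stress-induced phase
transformations. {\em Europ. J. Mech., A/Solids}, 17, 789--806, 1998.

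\bibitem[Val88]{Val88}
{\scshape T.~Valent}.
{\em Boundary value problems of finite elasticity}. Springer, New York, 1988.

\bibitem[Win26]{Win26}
{\scshape M.~Winkler}.
Global solvability and stabilization in multi-dimensional small-strain
nonlinear thermoviscoelasticity. arXiv:2602.05964, 2026.

\end{thebibliography}

\end{document}
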